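\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\groth}{\mathsf{Grt}}
\newcommand{\Cocont}{\mathsf{Cocont}}
\newcommand{\Prod}{\mathsf{Prod}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Qcoh}{\mathsf{Qcoh}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
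\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\ppp}{\mathcal{P}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\www}{\mathcal{W}}
\newcommand{\yyy}{\mathcal{Y}}
\newcommand{\PP}{\textup{\textbf{(PP)}}}
\newcommand{\PE}{\textup{\textbf{(PE)}}}

\title[Exponentiable Grothendieck categories]{Exponentiable Grothendieck categories and products of pure-injective objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponentiable objects of the monoidal $2$-category $\groth$ of Grothendieck abelian categories and colimit preserving functors. A category $\aaa$ is exponentiable if and only if every product of epimorphisms with pure-injective kernels in $\aaa$ is an epimorphism, and also if and only if the colimit preserving functors from $\aaa$ to any Grothendieck category form an abelian category. This class is strictly larger than that of the categories with exact products, and its continuous members are precisely the dualizable categories.
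\end{abstract}

\maketitle

\section{Introduction}

In non-commutative algebraic geometry a Grothendieck category stands for a space, and colimit preserving functors between two such categories take the place of bimodules. For module categories these functors are bimodules in the usual sense, so they form a Grothendieck category again. In general they need not even form an abelian category, and the theory of bimodules in \cite[\S 3.1]{vdb} is accordingly set up in a larger category of ``weak'' bimodules. In this paper we find exactly the source categories for which this failure never occurs.

We work over a fixed commutative ring $k$, and all categories and functors are $k$-linear.

Write $\groth$ for the $2$-category of Grothendieck categories and colimit preserving functors, and $\Cocont(\aaa,\bbb)$ for its categories of morphisms. Ramos Gonz\'alez described $\groth$ as a bilocalization of the $2$-category of linear sites \cite{ramos}. Her motivation was the monoidal structure on $\groth$ given by the tensor product $\boxtimes$ of Lowen, Ramos Gonz\'alez and Shoikhet \cite{lrs}, which plays the role of the product of spaces. A basic question about this structure is when it admits internal Homs. A Grothendieck category $\aaa$ is \emph{exponentiable} if $-\boxtimes\aaa:\groth\lra\groth$ has a right biadjoint.

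Module categories are exponentiable. More generally so are the dualizable categories, which by work of Stefanich \cite{stefanich} and Kanda \cite{kandadual} are the Grothendieck categories satisfying Ab4* and Ab6. There are also categories which are not exponentiable \cite[Rem 6.5]{positselskirosicky}. For the $2$-category $\groth_\flat$, whose morphisms are given by \emph{exact} colimit preserving functors, Di Liberti and Ramos Gonz\'alez proved that the exponentiable objects are the continuous categories \cite{dilibertiramos}. The characterization for $\groth$ itself is recorded in \cite[\S 1.3.1]{dilibertiramos} as the subject of an ongoing project of Lowen, Ramos Gonz\'alez and Van den Bergh, and we know of no solution in the literature.

The answer turns out to be a weakening of Grothendieck's axiom Ab4*, which says that products of epimorphisms are epimorphisms. Recall that an object $Y$ is \emph{pure-injective} if for every set $I$ the summation $Y^{(I)}\lra Y$ extends to $Y^I$. We prove the following.

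\begin{theorem}[Theorem \ref{main}]\label{mainintro}
For a Grothendieck category $\aaa$ the following are equivalent:
\begin{enumerate}
\item $\aaa$ is exponentiable in $\groth$;
\item $\Cocont(\aaa,\bbb)$ is a Grothendieck category for every Grothendieck category $\bbb$;
\item $\Cocont(\aaa,\bbb)$ is abelian for every Grothendieck category $\bbb$;
\item every product of epimorphisms with pure-injective kernels in $\aaa$ is an epimorphism;
\item every $X\in\aaa$ admits an epimorphism $U\lra X$ such that $\Ext^1(X,Y)\lra\Ext^1(U,Y)$ is zero for all pure-injective $Y$.
\end{enumerate}
\end{theorem}

Conditions (4) and (5) involve neither a second category nor the ring $k$. They can be tested on any linear site presenting $\aaa$ (Corollary \ref{sites}). They are strictly weaker than Ab4*: every Gabriel quotient of the module category of a von Neumann regular ring is exponentiable, and such a quotient need not have exact products (Examples \ref{regular} and \ref{sorgenfrey}). This difference disappears under finiteness conditions.

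\begin{theorem}[Theorems \ref{continuous} and \ref{lfp}]\label{secondintro}
Let $\aaa$ be a Grothendieck category.
\begin{enumerate}
\item If $\aaa$ is continuous, it is exponentiable in $\groth$ if and only if it has exact products. Moreover, an arbitrary $\aaa$ is dualizable if and only if it is exponentiable in both $\groth$ and $\groth_\flat$.
\item If $\aaa$ is locally finitely presented, it is exponentiable in $\groth$ as soon as the single category $\Cocont(\aaa,\Mod(k))$ is Grothendieck.
\end{enumerate}
\end{theorem}

Here is an outline of the text.

The background is collected in \S\ref{secfunctors} and \S\ref{secpure}. In \S\ref{secfunctors} we describe colimit preserving functors through the values of their right adjoints on injective objects. This description, and its use for categories with exact products, come from Van den Bergh's treatment of bimodules \cite[\S 3.1]{vdb}. In \S\ref{secpure} we show that the objects occurring as such values are exactly the pure-injective ones. We use the notion of pure-injectivity studied in this generality in \cite{coupekstovicek,saorinstovicek}.

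In \S\ref{secsufficient} we deduce that condition (4) is sufficient for exponentiability.

The converse requires target categories on which a failure of (4) becomes visible. We construct them in \S\ref{secglueing}, by glueing $\aaa$ to a given target along a functor which records the objectwise kernel of a natural transformation. The proof of Theorem \ref{mainintro} is completed in \S\ref{secmain}.

Finally, \S\ref{secfinite} contains the proof of Theorem \ref{secondintro}.

\section{Colimit preserving functors between Grothendieck categories}\label{secfunctors}

We follow the size conventions of \cite[\S 4]{ramos} and omit universes from the notation.

Locally presentable linear categories form a closed symmetric monoidal $2$-category with unit $\Mod(k)$ (see \cite{bird,bcjf}). Thus for locally presentable $\aaa$, $\bbb$, $\ccc$ the category $\Cocont(\aaa,\bbb)$ is locally presentable, with colimits computed objectwise, and there is a natural equivalence
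\begin{equation}\label{closed}
\Cocont(\ccc\boxtimes\aaa,\bbb)\simeq\Cocont(\ccc,\Cocont(\aaa,\bbb)).
\end{equation}
Grothendieck categories are locally presentable, and their tensor product agrees with this one \cite[Thm 5.4]{lrs}.

\begin{lemma}\label{formal}
A Grothendieck category $\aaa$ is exponentiable if and only if $\Cocont(\aaa,\bbb)$ is a Grothendieck category for every Grothendieck category $\bbb$. In that case $\Cocont(\aaa,-)$ is the right biadjoint of $-\boxtimes\aaa$.
\end{lemma}
\begin{proof}
The condition is sufficient by \eqref{closed}. Conversely, if a Grothendieck category $\eee$ birepresents $\Cocont(-\boxtimes\aaa,\bbb)$ on $\groth$, then
\[
\eee\simeq\Cocont(\Mod(k),\eee)\simeq\Cocont(\Mod(k)\boxtimes\aaa,\bbb)\simeq\Cocont(\aaa,\bbb).\qedhere
\]
\end{proof}

We will use the Gabriel--Popescu theorem \cite{gabrielpopescu} in the following form. If $G$ is a generator of $\aaa$ and $R=\End(G)$, then
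\begin{equation}\label{GP}
\omega=\Hom(G,-):\aaa\lra\Mod(R)
\end{equation}
is fully faithful and has an exact left adjoint $\#$. We identify $\#\omega X$ with $X$, and in particular $\#R$ with $G$.

Every $F\in\Cocont(\aaa,\bbb)$ has a right adjoint, which we denote by $F^r$. Let $\Inj(\bbb)\subseteq\bbb$ be the full subcategory of injective objects. It is closed under products. We write $\Prod(\Inj(\bbb),\aaa)$ for the category of product preserving functors $\Inj(\bbb)\lra\aaa$. Since limits commute with products, limits in this category are computed objectwise.

\begin{proposition}[{cf.\ \cite[\S 3.1]{vdb}}]\label{duality}
For Grothendieck categories $\aaa$ and $\bbb$, the assignment $F\longmapsto F^r|_{\Inj(\bbb)}$ is an equivalence
\[
\Cocont(\aaa,\bbb)^{\op}\simeq\Prod(\Inj(\bbb),\aaa).
\]
\end{proposition}
\begin{proof}
Restriction identifies left exact functors $\bbb\lra\aaa$ with linear functors $\Inj(\bbb)\lra\aaa$. The extension of $\Phi$ sends $B$ to $\ker(\Phi J^0\to\Phi J^1)$, where $0\to B\to J^0\to J^1$ is an injective copresentation. A product of injective copresentations is again one, because products are left exact. Hence the extension preserves products if $\Phi$ does. It then preserves all limits, and has a left adjoint by the special adjoint functor theorem.
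\end{proof}

\section{Pure-injective objects}\label{secpure}

\begin{definition}
An object $Y$ of an additive category with products is \emph{pure-injective} if for every set $I$ there is a morphism $Y^I\lra Y$ whose restriction to each factor is the identity.
\end{definition}

For modules this is equivalent to the usual notion \cite[Thm 7.1]{jensenlenzing}. Pure-injective objects are clearly stable under products and under product preserving additive functors. In a Grothendieck category the map $J^{(I)}\lra J^I$ is a filtered colimit of monomorphisms, hence a monomorphism, so injective objects are pure-injective. It follows that
\begin{equation}\label{values}
\Phi J\text{ is pure-injective for all }\Phi\in\Prod(\Inj(\bbb),\aaa)\text{ and }J\in\Inj(\bbb).
\end{equation}
The next result says that all pure-injective objects arise in this way. It is close to the relation between pure-injective cogenerators and Grothendieck categories in \cite[\S 5]{saorinstovicek}.

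\begin{proposition}\label{realize}
Let $Y$ be a pure-injective object of a Grothendieck category $\aaa$. There exist a Grothendieck category $\bbb$, an injective cogenerator $J$ of $\bbb$ and a limit preserving functor $\Phi:\bbb\lra\aaa$ such that $\Phi J\cong Y$.
\end{proposition}
\begin{proof}
With the notation \eqref{GP}, the module $\omega Y$ is pure-injective. Let $\ppp$ be the Grothendieck category of linear functors from finitely presented left $R$-modules to $\Mod(k)$, and let $e:\ppp\lra\Mod(R)$ be evaluation at $R$. By the theorem of Gruson and Jensen \cite[Thm B.16]{jensenlenzing}, a right module $M$ is pure-injective if and only if $M\otimes_R-$ is injective in $\ppp$. Thus $E=\omega Y\otimes_R-$ is injective, and $eE\cong\omega Y$.

The objects $Z$ with $\Hom(Z,E)=0$ form a localizing subcategory $\www\subseteq\ppp$. Put $\bbb=\ppp/\www$, and let $s:\bbb\lra\ppp$ be the right adjoint of the quotient functor. The image $J$ of $E$ is an injective cogenerator of $\bbb$, and $sJ\cong E$ (see \cite[Ch.~III]{gabriel}).

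The functor $es$ preserves limits and sends $J$ to $\omega Y$. Every object of $\bbb$ is the kernel of a morphism between powers of $J$, and the essential image of $\omega$ is closed under limits. Hence $es\cong\omega\Phi$ for a limit preserving functor $\Phi$, and $\Phi J\cong Y$.
\end{proof}

We will apply this to the category of arrows of $\aaa$, which is again a Grothendieck category.

\begin{lemma}\label{arrow}
Let $Y\lra Q$ be a monomorphism in a Grothendieck category $\aaa$, with $Y$ pure-injective and $Q$ injective. Then it is a pure-injective object of the category of arrows of $\aaa$.
\end{lemma}
\begin{proof}
Let $I$ be a set and let $\sigma:Y^I\lra Y$ extend the summation. Both $Y^I$ and $Q^{(I)}$ are subobjects of $Q^I$. The second is the directed union of the $Q^{I_0}$ with $I_0\subseteq I$ finite, and $Y^I\cap Q^{I_0}=Y^{I_0}$. As filtered colimits are exact, we get $Y^I\cap Q^{(I)}=Y^{(I)}$.

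On this intersection $\sigma$ agrees with the summation $Q^{(I)}\lra Q$, so the two define a morphism $Y^I+Q^{(I)}\lra Q$. Extend it to $\tau:Q^I\lra Q$. Then $(\sigma,\tau)$ is a morphism of arrows which restricts to the identity on each factor.
\end{proof}

We now name the two conditions on $\aaa$ which appear in Theorem \ref{mainintro}.

\begin{definition}
A Grothendieck category $\aaa$ satisfies
\begin{itemize}
\item[\PP] if every product of epimorphisms with pure-injective kernels is an epimorphism;
\item[\PE] if every object $X$ admits an epimorphism $U\lra X$ which lifts along every epimorphism $M\lra X$ with pure-injective kernel.
\end{itemize}
\end{definition}

The lifting property in \PE{} says precisely that $\Ext^1(X,Y)\lra\Ext^1(U,Y)$ vanishes for all pure-injective $Y$. The two conditions are equivalent by the next lemma. When $\yyy$ is the class of all objects, the lemma is the classical characterization of Ab4* by projective effacements \cite[Cor 1.4]{roos}.

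\begin{lemma}\label{efface}
For a class $\yyy$ of objects in a Grothendieck category, closed under isomorphisms, the following are equivalent:
\begin{enumerate}
\item every product of epimorphisms with kernels in $\yyy$ is an epimorphism;
\item every object $X$ admits an epimorphism $U\lra X$ which lifts along every epimorphism $M\lra X$ with kernel in $\yyy$.
\end{enumerate}
It suffices to check \textup{(2)} for $X$ in a set of generators.
\end{lemma}
\begin{proof}
Assume (1), and let $G$ be a generator. Call $g:G\lra X$ \emph{bad} if it fails to lift along some epimorphism $p_g:M_g\lra X$ with kernel in $\yyy$, and choose one such $p_g$ for each bad $g$. The fibre product $W\lra X$ of all the $p_g$ is a pullback of $\prod p_g$, hence an epimorphism. No morphism $G\lra X$ which factors through $W$ is bad. So we can take for $U$ the coproduct of copies of $G$ indexed by $\Hom(G,W)$.

Assume (2), and let $p_s:M_s\lra N_s$ be epimorphisms with kernels in $\yyy$. Choose $U\lra X=\prod N_s$ as in (2). It lifts along the pullback of each $p_s$ to $X$, and therefore along $\prod p_s$. Hence $\prod p_s$ is an epimorphism.

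For the last assertion, choose an epimorphism $\bigoplus X_t\lra X$ with generators $X_t$, and $U_t\lra X_t$ as in (2). Pulling back to each $X_t$ shows that $\bigoplus U_t\lra X$ has the required lifting property.
\end{proof}

\begin{example}
The category of torsion abelian groups does not satisfy \PP. The epimorphisms $p^n:\mathbb{Z}(p^\infty)\lra\mathbb{Z}(p^\infty)$, $n\geq1$, have finite, hence pure-injective, kernels. Products in this category are the torsion parts of the usual ones. An element of order $p$ with all coordinates non-zero has no torsion preimage.
\end{example}

\section{Exactness in the category of colimit preserving functors}\label{secsufficient}

In this section $\aaa$ is a Grothendieck category satisfying \PP{} and $\bbb$ is any Grothendieck category. We show that $\Cocont(\aaa,\bbb)$ is a Grothendieck category by verifying the dual axioms for $\Prod(\Inj(\bbb),\aaa)$.

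\begin{lemma}\label{abelian}
The category $\Prod(\Inj(\bbb),\aaa)$ is abelian, with kernels and cokernels computed objectwise, and its products are exact.
\end{lemma}
\begin{proof}
Let $0\to\Phi\to\Psi\to\Theta\to0$ be an objectwise exact sequence of functors $\Inj(\bbb)\lra\aaa$, where $\Phi$ and $\Psi$ preserve products. For a family of injectives $J_s$, the sequence
\[
0\lra\prod\Phi J_s\lra\prod\Psi J_s\lra\prod\Theta J_s\lra0
\]
is exact by \eqref{values} and \PP. Comparing it with the value of the given sequence at $\prod J_s$, we see that $\Theta$ preserves products.

Now take any morphism in $\Prod(\Inj(\bbb),\aaa)$. Its objectwise kernel preserves products. By the previous paragraph so does its objectwise image, and then also its objectwise cokernel. This proves the first assertion. The exactness of products follows from \eqref{values} and \PP.
\end{proof}

\begin{lemma}\label{limits}
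Limits of inverse systems over directed posets are exact in $\Prod(\Inj(\bbb),\aaa)$.
\end{lemma}
\begin{proof}
For an inverse system $\Phi=(\Phi_\lambda)_{\lambda\in\Lambda}$, consider the first three terms of the standard complex
\[
C(\Phi):\qquad\prod_{\lambda}\Phi_\lambda\lra\prod_{\lambda\leq\mu}\Phi_\lambda\lra\prod_{\lambda\leq\mu\leq\nu}\Phi_\lambda,
\]
in degrees $0,1,2$. Then $H^0C(\Phi)=\lim\Phi_\lambda$. We claim that $H^1C(\Phi)=0$.

Let $(F_\lambda)$ be the direct system in $\Cocont(\aaa,\bbb)$ corresponding to $\Phi$ under Proposition \ref{duality}. For $X\in\aaa$ and $J\in\Inj(\bbb)$, the complex $\Hom(X,C(\Phi)(J))$ is obtained by applying $\Hom(-,J)$ to the complex
\[
\bigoplus_{\lambda\leq\mu\leq\nu}F_\lambda X\lra\bigoplus_{\lambda\leq\mu}F_\lambda X\lra\bigoplus_\lambda F_\lambda X
\]
in $\bbb$. The latter is the filtered colimit over $\alpha\in\Lambda$ of the corresponding complexes for the posets $\{\lambda\leq\alpha\}$. Each of these is exact in the middle, by the contraction which appends the greatest element $\alpha$ to a chain. Hence the colimit is exact in the middle, and so is $\Hom(X,C(\Phi)(J))$, because $J$ is injective. Taking for $X$ the kernel of the second differential of $C(\Phi)(J)$ proves the claim.

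By Lemma \ref{abelian}, a short exact sequence $0\to\Phi\to\Psi\to\Theta\to0$ of inverse systems gives a short exact sequence of the associated complexes. We obtain an exact sequence
\[
0\lra\lim\Phi_\lambda\lra\lim\Psi_\lambda\lra\lim\Theta_\lambda\lra H^1C(\Phi)=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{sufficient}
If $\aaa$ satisfies \PP, then $\Cocont(\aaa,\bbb)$ is a Grothendieck category for every Grothendieck category $\bbb$.
\end{proposition}
\begin{proof}
It is abelian with exact filtered colimits by Proposition \ref{duality} and Lemmas \ref{abelian} and \ref{limits}. It is cocomplete and has a generator because it is locally presentable.
\end{proof}

\section{Glueing along an objectwise kernel}\label{secglueing}

Let $\aaa$ and $\bbb$ be arbitrary Grothendieck categories. A monomorphism in $\Cocont(\aaa,\bbb)$ need not be an objectwise monomorphism, since its objectwise kernel need not preserve colimits. In this section we attach to it a new target category which detects that kernel. The construction is a linear instance of Artin glueing \cite{wraith}.

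Fix a morphism $f:F_1\lra F_0$ in $\Cocont(\aaa,\bbb)$, and let $\kappa:K\lra F_1$ be its objectwise kernel. We use the notation \eqref{GP} for $\aaa$. For $B\in\bbb$, the set $\Hom(KG,B)$ is a right $R$-module by $y\cdot r=y\circ K(r)$. Define
\[
\gamma:\bbb\lra\aaa,\qquad\gamma(B)=\#\Hom(KG,B).
\]
This functor is left exact. Applying $\#$ to the $R$-linear maps
\[
\omega X\lra\Hom(KG,KX),\qquad x\longmapsto K(x),
\]
we obtain morphisms $\eta_X:X\lra\gamma(KX)$ which are natural in $X\in\aaa$.

An element $y\in\Hom(KG,B)$ determines a map of modules $\bar y:R\lra\Hom(KG,B)$, $r\longmapsto y\circ K(r)$. By the definition of $\eta_G$ we have
\begin{equation}\label{elements}
\#\bar y=\gamma(y)\circ\eta_G:G\lra\gamma(B).
\end{equation}
As $y$ varies these morphisms are jointly epimorphic, since the $\bar y$ are and $\#$ preserves colimits.

\begin{definition}
The category $\ccc_f$ has as objects the triples $(X,B,\theta)$ with $X\in\aaa$, $B\in\bbb$ and $\theta:X\lra\gamma(B)$. A morphism $(X,B,\theta)\lra(X',B',\theta')$ is a pair of morphisms $u:X\lra X'$ and $v:B\lra B'$ with $\theta'\circ u=\gamma(v)\circ\theta$.
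\end{definition}

\begin{lemma}\label{glued}
The category $\ccc_f$ is a Grothendieck category, in which colimits and finite limits are computed componentwise.
\end{lemma}
\begin{proof}
For a diagram $(X_\lambda,B_\lambda,\theta_\lambda)$, the morphisms $X_\lambda\to\gamma(B_\lambda)\to\gamma(\colim B_\lambda)$ make the componentwise colimit into a colimit in $\ccc_f$. Finite limits are componentwise because $\gamma$ is left exact. So $\ccc_f$ is a cocomplete abelian category with exact filtered colimits.

Let $G'$ be a generator of $\bbb$. We show that $(0,G',0)$ and $(G,KG,\eta_G)$ generate $\ccc_f$. Let $(X,B,\theta)$ be an object. The morphisms from $(0,G',0)$ are jointly epimorphic on the component $B$. For the component $X$, form the pullback $N$ in $\Mod(R)$ of
\[
\omega X\xrightarrow{\ \omega\theta\ }\omega\#\Hom(KG,B)\longleftarrow\Hom(KG,B),
\]
where the second map is the unit of the adjunction. Since $\#$ is exact and inverts the unit, the projection induces an isomorphism $\#N\cong X$. An element of $N$ is a pair $(x:G\to X,\ y:KG\to B)$ with $\theta\circ x=\#\bar y$. By \eqref{elements}, this is the same as a morphism $(G,KG,\eta_G)\lra(X,B,\theta)$. Applying $\#$ to the surjection $R^{(N)}\lra N$ shows that these morphisms are jointly epimorphic on $X$.
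\end{proof}

\begin{proposition}\label{key}
Suppose that $f$ is a monomorphism in $\Cocont(\aaa,\bbb)$ and that $\Cocont(\aaa,\ccc_f)$ is abelian. Then the induced morphism $F_0^rJ\lra F_1^rJ$ is an epimorphism in $\aaa$ for every injective $J\in\bbb$.
\end{proposition}
\begin{proof}
Define three functors $\aaa\lra\ccc_f$ by
\[
T_2X=(0,F_1X,0),\qquad T_1X=(X,F_1X,\gamma(\kappa_X)\circ\eta_X),\qquad T_0X=(0,F_0X,0).
\]
They preserve colimits by Lemma \ref{glued}. We have natural transformations
\[
j=(0,\id):T_2\lra T_1,\qquad g=(0,f):T_1\lra T_0,
\]
where $g$ is well defined because $f\circ\kappa=0$. Both $g$ and $g\circ j$ have as cokernel the projection from $T_0$ to $(0,\coker f,0)$. As $\Cocont(\aaa,\ccc_f)$ is abelian, they have the same image. Therefore, if $h:H\lra T_1$ is the kernel of $g$ in that category, the morphism
\[
(j,h):T_2\oplus H\lra T_1
\]
has zero cokernel.

Write $HX=(H'X,H''X,\theta_X)$ and $h=(h',h'')$. Cokernels are computed objectwise and componentwise, and the first component of $T_2$ is zero. Hence $h'_X:H'X\lra X$ is an epimorphism for every $X$.

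On the other hand, $H'':\aaa\lra\bbb$ preserves colimits by Lemma \ref{glued}, and $f\circ h''=0$. Since $f$ is a monomorphism in $\Cocont(\aaa,\bbb)$, we get $h''=0$. The condition that $h_X$ be a morphism in $\ccc_f$ now reads
\[
\gamma(\kappa_X)\circ\eta_X\circ h'_X=\gamma(h''_X)\circ\theta_X=0.
\]
Here $\gamma(\kappa_X)$ is a monomorphism and $h'_X$ is an epimorphism, so $\eta_X=0$. In particular $\eta_G=0$. The jointly epimorphic morphisms \eqref{elements} then all vanish, and hence $\gamma=0$.

Finally, let $J$ be injective. The sequence of $R$-modules
\[
\Hom(F_0G,J)\lra\Hom(F_1G,J)\lra\Hom(KG,J)\lra0
\]
is exact, and its first two terms are $\omega F_0^rJ$ and $\omega F_1^rJ$. Applying $\#$ gives an exact sequence $F_0^rJ\lra F_1^rJ\lra\gamma(J)=0$.
\end{proof}

\section{The exponentiable objects of the 2-category of Grothendieck categories}\label{secmain}

We can now establish the characterization announced in the introduction.

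\begin{theorem}\label{main}
For a Grothendieck category $\aaa$ the following are equivalent:
\begin{enumerate}
\item $\aaa$ is exponentiable in $\groth$;
\item $\Cocont(\aaa,\bbb)$ is a Grothendieck category for every Grothendieck category $\bbb$;
\item $\Cocont(\aaa,\bbb)$ is abelian for every Grothendieck category $\bbb$;
\item $\aaa$ satisfies \PP;
\item $\aaa$ satisfies \PE.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{formal} gives (1)$\Leftrightarrow$(2), Lemma \ref{efface} gives (4)$\Leftrightarrow$(5), and Proposition \ref{sufficient} gives (4)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(4) is Lemma \ref{necessary} below.
\end{proof}

\begin{lemma}\label{necessary}
If $\Cocont(\aaa,\bbb)$ is abelian for every Grothendieck category $\bbb$, then $\aaa$ satisfies \PP.
\end{lemma}
\begin{proof}
We first treat powers of a single epimorphism. Let $Y\subseteq Q$ with $Y$ pure-injective and $Q$ injective, let $q:Q\lra Q/Y$ be the projection, and let $I$ be a set. We claim that $q^I$ is an epimorphism.

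By Lemma \ref{arrow}, we may apply Proposition \ref{realize} to the object $Y\lra Q$ of the category of arrows of $\aaa$. This gives a Grothendieck category $\bbb$, an injective cogenerator $J$ of $\bbb$, and a morphism $\varphi:\Phi\lra\Psi$ in $\Prod(\Inj(\bbb),\aaa)$ such that $\varphi_J$ is the inclusion $Y\lra Q$. Every injective object of $\bbb$ is a summand of a power of $J$. Thus all components of $\varphi$ are monomorphisms, and $\varphi$ is a monomorphism.

The category $\Prod(\Inj(\bbb),\aaa)$ is abelian by hypothesis and Proposition \ref{duality}. Let $\pi:\Psi\lra\Theta$ be the cokernel of $\varphi$ in it. Then $\varphi$ is the kernel of $\pi$, and kernels are computed objectwise. Moreover, the epimorphism $\pi$ corresponds to a monomorphism $f$ in $\Cocont(\aaa,\bbb)$. By hypothesis $\Cocont(\aaa,\ccc_f)$ is abelian, so Proposition \ref{key} shows that all components of $\pi$ are epimorphisms. Consequently
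\[
0\lra\Phi J'\lra\Psi J'\lra\Theta J'\lra0
\]
is exact for every injective $J'$. Taking $J'=J$ identifies $\pi_J$ with $q$. Since $\Psi$ and $\Theta$ preserve products, $q^I$ is then identified with $\pi_{J^I}$, and the claim follows.

Now let $p_s:M_s\lra N_s$, $s\in I$, be epimorphisms with pure-injective kernels $Y_s$. Choose embeddings $Y_s\subseteq Q_s$ into injective objects, with projections $q_s:Q_s\lra Q_s/Y_s$. Put $Y=\prod Y_s$ and $Q=\prod Q_s$. The inclusion $Y_s\subseteq Q_s$ is a direct summand of the inclusion $Y\subseteq Q$, so $q_s$ is a direct summand of $q:Q\lra Q/Y$. Hence $\prod q_s$ is a retract of $q^I$, and it is an epimorphism by the claim.

Extending $Y_s\lra Q_s$ to $M_s$ exhibits $p_s$ as a pullback of $q_s$. Thus $\prod p_s$ is a pullback of $\prod q_s$, and is an epimorphism as well.
\end{proof}

We translate the criterion into the language of linear sites, for which we refer to \cite[\S 2]{ramos}. For a linear site $(\AAA,\ttt)$, let $h_A^\#$ denote the sheaf associated to the representable module on $A\in\AAA$. The inclusion $\Sh(\AAA,\ttt)\subseteq\Mod(\AAA)$ is full and preserves products, so a sheaf is pure-injective if and only if it is pure-injective as an $\AAA$-module.

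\begin{corollary}\label{sites}
For $A\in\AAA$, let $S_A$ be the sieve of those $a:A'\lra A$ for which the induced map $\Ext^1(h_A^\#,Y)\lra\Ext^1(h_{A'}^\#,Y)$, computed in $\Sh(\AAA,\ttt)$, is zero for every pure-injective sheaf $Y$. Then $\Sh(\AAA,\ttt)$ is exponentiable if and only if every $S_A$ is a covering sieve.
\end{corollary}
\begin{proof}
If $U\lra h_A^\#$ is an epimorphism as in \PE, the morphisms $a$ for which $h_{A'}^\#\lra h_A^\#$ lifts to $U$ form a covering sieve contained in $S_A$. Conversely, if $S_A$ is covering, then $\bigoplus_{a\in S_A}h_{A'}^\#\lra h_A^\#$ is an epimorphism as in \PE. By Lemma \ref{efface} it suffices to have these for the generators $h_A^\#$.
\end{proof}

By Theorem \ref{main}, every Grothendieck category with exact products is exponentiable, whether or not it is dualizable. The next two examples show that there are more.

\begin{example}\label{regular}
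Let $R$ be a von Neumann regular $k$-algebra and let $\aaa$ be the quotient of $\Mod(R)$ by any localizing subcategory. The section functor $s:\aaa\lra\Mod(R)$ is fully faithful and preserves limits. If $Y\in\aaa$ is pure-injective, then so is $sY$. As all monomorphisms of $R$-modules are pure, $sY$ is injective, and therefore $Y$ is injective. So every epimorphism with pure-injective kernel splits. Hence \PP{} holds and $\aaa$ is exponentiable.
\end{example}

\begin{example}\label{sorgenfrey}
Let $k$ be a field, let $S$ be a topological space with a basis of clopen sets, and let $\aaa$ be the category of sheaves of $k$-vector spaces on $S$. For $W\subseteq S$ clopen, the extension by zero $k_W$ is a summand of the constant sheaf $k_S$. So $k_S$ is a generator. Its endomorphism ring consists of the locally constant functions $S\lra k$ and is von Neumann regular. By the Gabriel--Popescu theorem and Example \ref{regular}, $\aaa$ is exponentiable.

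Take for $S$ the plane with the topology generated by the rectangles $[a,b)\times[c,d)$. These rectangles are clopen and homeomorphic to $S$, which is not paracompact \cite{sorgenfrey}. We show that $\aaa$ does not have exact products.

Suppose it does. By Lemma \ref{efface} there is an epimorphism $U\lra k_S$ which lifts along every epimorphism onto $k_S$. The section $1$ lifts to $U$ over some non-empty rectangle $V$. Given an open cover of $V$, refine it to a clopen cover and add the set $S\setminus V$. This gives a clopen cover $\uuu$ of $S$. The section $1$ then lifts over $V$ along the epimorphism $\bigoplus_{W\in\uuu}k_W\lra k_S$.

Such a lift is a locally finite family of locally constant functions $t_W$ on $V$, with $t_W$ vanishing outside $W$ and $\sum t_W=1$. The non-empty sets among the $\{t_W\neq0\}$ form a locally finite open refinement of the given cover. So $V$ is paracompact, a contradiction.
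\end{example}

\section{Continuous and locally finitely presented categories}\label{secfinite}

A Grothendieck category $\aaa$ is \emph{continuous} if the colimit functor $\Ind(\aaa)\lra\aaa$ has a left adjoint \cite{johnstonejoyal,dilibertiramos}. Locally finitely presented categories are continuous. We call $\aaa$ \emph{dualizable} if it is a dualizable object among locally presentable linear categories. The axiom Ab6 states that arbitrary intersections of subobjects distribute over directed unions.

We will use the following known results.
\begin{itemize}
\item A Grothendieck category is exponentiable in $\groth_\flat$ if and only if it is continuous \cite[\S 6]{dilibertiramos}.
\item A Grothendieck category is dualizable if and only if it satisfies Ab4* and Ab6, and it is then a retract in $\groth$ of a module category \cite[Thm 3.5 and Cor 3.7]{kandadual}.
\item A retract of a continuous category by functors preserving filtered colimits is continuous \cite[\S 2]{johnstonejoyal}.
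\item In a locally finitely presented Grothendieck category, every object $N$ embeds in a pure-injective object $Z$ in such a way that $0\to N\to Z\to Z/N\to0$ is \emph{pure}. This means that it stays exact under $\Hom(V,-)$ for all finitely presented $V$ \cite[\S 3.3 and \S 3.5]{crawleyboevey}.
\end{itemize}

\begin{lemma}\label{retract}
If $\aaa$ is continuous, there are a locally finitely presented Grothendieck category $\LLL$ and colimit preserving functors $i:\aaa\lra\LLL$ and $c:\LLL\lra\aaa$ with $c\circ i\cong\id$.
\end{lemma}
\begin{proof}
Let $c:\Ind(\aaa)\lra\aaa$ be the colimit functor and $i$ its left adjoint. Since $c$ also has a fully faithful right adjoint, it preserves colimits and $c\circ i\cong\id$.

For all sufficiently large regular cardinals $\alpha$, the $\alpha$-presentable objects form an exact abelian subcategory $\aaa^\alpha\subseteq\aaa$ \cite[\S 5]{krause}. Then $\LLL=\Ind(\aaa^\alpha)$ is a locally coherent Grothendieck category, closed under colimits in $\Ind(\aaa)$. Choose $\alpha$ so large that $iG\in\LLL$ for a generator $G$ of $\aaa$. Every object of $\aaa$ is a cokernel of a morphism between coproducts of copies of $G$, so $i$ takes values in $\LLL$.
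\end{proof}

Martini, Parra, Saor\'in and Virili showed that a locally finitely presented Grothendieck category has exact products if and only if it has enough flat objects \cite{mpsv}. The first part of the next proof is in the same spirit.

\begin{theorem}\label{continuous}
A continuous Grothendieck category is exponentiable in $\groth$ if and only if it has exact products. A Grothendieck category is dualizable if and only if it is exponentiable in both $\groth$ and $\groth_\flat$.
\end{theorem}
\begin{proof}
Exact products imply exponentiability by Theorem \ref{main}. Conversely, let $\aaa$ be continuous and exponentiable, and take $i$, $c$ and $\LLL$ as in Lemma \ref{retract}. For any $U\in\aaa$, the morphisms $V\lra iU$ with $V$ finitely presented induce a jointly epimorphic family $cV\lra U$.

Given $X\in\aaa$, choose $U\lra X$ as in \PE. We show that each composite $cV\lra U\lra X$ lifts along every epimorphism $M\lra X$. Let $N$ be the kernel of the latter, and put $M_U=M\times_XU$. Choose a pure embedding $z:iN\lra Z$ with $Z$ pure-injective. Then $i^rZ$ is pure-injective.

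By the choice of $U$, the pushout of $0\to N\to M_U\to U\to0$ along the adjoint morphism $N\lra i^rZ$ splits. So this morphism extends to $M_U$, and by adjunction $z$ factors through $iN\lra iM_U$. It follows that the sequence
\[
0\lra iN\lra iM_U\lra iU\lra0
\]
is exact, and that it is a pullback of the pure sequence $0\to iN\to Z\to Z/iN\to0$. Hence $V\lra iU$ lifts to $iM_U$, and applying $c$ gives the required lift. The coproduct of the $cV$ thus maps onto $X$ by an epimorphism which lifts along all epimorphisms. By Lemma \ref{efface}, $\aaa$ has exact products.

We turn to the second assertion. A dualizable category has exact products, and it is continuous because it is a retract of a module category. So it is exponentiable in both senses.

Conversely, suppose $\aaa$ is exponentiable in both senses. Then it is continuous and has exact products, and it remains to check Ab6. Let $M=\bigcap_s\bigcup_\lambda M^s_\lambda$, where each $(M^s_\lambda)_\lambda$ is a directed family of subobjects of a given object. Take $V\lra iM$ with $V$ finitely presented. For each $s$, the composite $V\lra iM\lra\colim_\lambda iM^s_\lambda$ factors through some $iM^s_{\lambda(s)}$. So the image of $cV\lra M$ is contained in $\bigcap_sM^s_{\lambda(s)}$. Since these images generate $M$, Ab6 holds.
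\end{proof}

For locally finitely presented categories one target suffices, namely the monoidal unit.

\begin{theorem}\label{lfp}
Let $\aaa$ be a locally finitely presented Grothendieck category. If $\aaa^*=\Cocont(\aaa,\Mod(k))$ is a Grothendieck category, then $\aaa$ has exact products. In particular it is exponentiable and dualizable.
\end{theorem}
\begin{proof}
Let $\AAA$ be a skeleton of the finitely presented objects. Restriction identifies $\aaa^*$ with the full subcategory of right exact functors in $\Fun_k(\AAA,\Mod(k))$. The inclusion preserves colimits, so it has a right adjoint $K\longmapsto K^\natural$.

We first show that $(-)^\natural$ preserves filtered colimits. Choose a functorial embedding $N\lra\widehat N$ of $k$-modules into injective ones. Every $K\in\Fun_k(\AAA,\Mod(k))$ embeds, naturally in $K$, in the right exact functor
\[
C^0K=\prod_{V\in\AAA}\Hom_k\bigl(\AAA(-,V),\widehat{KV}\bigr).
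\]
With $C^1K=C^0(C^0K/K)$ we get a natural objectwise exact sequence $0\to K\to C^0K\to C^1K$. Thus $K^\natural$ is the kernel of $C^0K\lra C^1K$ in $\aaa^*$.

For a filtered diagram $(K_\lambda)$, the colimit of these sequences is objectwise exact, and its last two terms lie in $\aaa^*$. So $(\colim K_\lambda)^\natural$ is the kernel in $\aaa^*$ of $\colim C^0K_\lambda\lra\colim C^1K_\lambda$. Filtered colimits are exact in $\aaa^*$, so this kernel is $\colim K_\lambda^\natural$, as claimed.

Now fix $X\in\AAA$. Let $\Sigma$ be the set of epimorphisms $W\lra\operatorname{im}(g)$, for $g:W\lra W'$ in $\AAA$. We construct an inverse system $(U_\lambda)_{\lambda\in\Lambda}$ in $\aaa$, over a directed poset with least element $0$, such that $U_0=X$, the transition maps are epimorphisms, and the following holds:
\begin{itemize}
\item[$(*)$] for every $p:W\lra N$ in $\Sigma$ and every $u:U_\lambda\lra N$, there is $\mu\geq\lambda$ such that $U_\mu\lra U_\lambda\lra N$ lifts along $p$.
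\end{itemize}
Start with $\Lambda_0=\{0\}$. Given the system on $\Lambda_n$, let $\Lambda_{n+1}$ consist of the pairs $(\lambda,T)$, where $\lambda\in\Lambda_n$ and $T$ is a finite set of triples $(\lambda',p,u)$ with $\lambda'\leq\lambda$, $p:W\lra N$ in $\Sigma$ and $u:U_{\lambda'}\lra N$. Order these pairs componentwise, and embed $\Lambda_n$ by $\lambda\longmapsto(\lambda,\emptyset)$. Let $U_{(\lambda,T)}$ be the fibre product over $U_\lambda$ of the pullbacks of the finitely many $p$ along the corresponding composites $U_\lambda\lra U_{\lambda'}\lra N$. The transition maps are epimorphisms, and the system on $\Lambda=\bigcup\Lambda_n$ satisfies $(*)$.

Let $K_\lambda$ be the restriction of $\Hom(U_\lambda,-)$ to $\AAA$. The transition maps between the $K_\lambda$ are injective, and by $(*)$ their colimit $E$ is right exact. Hence $E=E^\natural=\colim K_\lambda^\natural$. In particular, the class of $\id_X$ in $E(X)$ comes from some $x\in K_\lambda^\natural(X)$. The image of $x$ in $K_\lambda(X)$ is then the transition epimorphism $t:U_\lambda\lra X$.

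Let $W\lra X$ be an epimorphism with $W\in\AAA$. Its kernel is finitely generated, so it is a cokernel in $\AAA$. As $K_\lambda^\natural$ is right exact, $x$ lifts to $K_\lambda^\natural(W)$, and therefore $t$ lifts to $W$. For an arbitrary epimorphism $M\lra X$ in $\aaa$, there is a morphism $W\lra M$ with $W\in\AAA$ whose composite to $X$ is an epimorphism. So $t$ lifts along all epimorphisms onto $X$.

By Lemma \ref{efface}, $\aaa$ has exact products. The last assertion follows from Theorem \ref{continuous}.
\end{proof}

\begin{corollary}
Let $X$ be a noetherian $k$-scheme with an ample family of invertible sheaves. The following are equivalent:
\begin{enumerate}
\item $\Qcoh(X)$ is exponentiable in $\groth$;
\item $\Cocont(\Qcoh(X),\Mod(k))$ is a Grothendieck category;
\item $X$ is affine.
\end{enumerate}
\end{corollary}
\begin{proof}
The category $\Qcoh(X)$ is locally noetherian, and by \cite[Thm 1.1]{kandaproducts} it has exact products if and only if $X$ is affine. Apply Theorems \ref{main} and \ref{lfp}.
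\end{proof}

By contrast, all these categories are exponentiable in $\groth_\flat$ \cite[\S 7]{dilibertiramos}.

\begin{remark}
Call an object $P$ \emph{flat} if $\Ext^1(P,Y)=0$ for all pure-injective $Y$. A Grothendieck category with a flat generator satisfies \PE{} and is therefore exponentiable. For locally finitely presented categories the converse follows from Theorem \ref{continuous} and \cite{mpsv}. We do not know whether every exponentiable Grothendieck category has a flat generator.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bird} G.~J. Bird, \emph{Limits in $2$-categories of locally-presented categories}, Ph.D. thesis, University of Sydney, 1984.

\bibitem{bcjf} M.~Brandenburg, A.~Chirvasitu and T.~Johnson-Freyd, \emph{Reflexivity and dualizability in categorified linear algebra}, Theory Appl. Categ. \textbf{30} (2015), 808--835.

\bibitem{coupekstovicek} P.~\v{C}oupek and J.~\v{S}\v{t}ov\'i\v{c}ek, \emph{Cotilting sheaves on Noetherian schemes}, Math. Z. \textbf{296} (2020), 275--312.

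\bibitem{crawleyboevey} W.~Crawley-Boevey, \emph{Locally finitely presented additive categories}, Comm. Algebra \textbf{22} (1994), 1641--1674.

\bibitem{dilibertiramos} I.~Di Liberti and J.~Ramos Gonz\'alez, \emph{Exponentiable Grothendieck categories in flat algebraic geometry}, J. Algebra \textbf{604} (2022), 362--405.

\bibitem{gabriel} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem{jensenlenzing} C.~U. Jensen and H.~Lenzing, \emph{Model theoretic algebra}, Gordon and Breach, New York, 1989.

\bibitem{johnstonejoyal} P.~Johnstone and A.~Joyal, \emph{Continuous categories and exponentiable toposes}, J. Pure Appl. Algebra \textbf{25} (1982), 255--296.

\bibitem{kandaproducts} R.~Kanda, \emph{Non-exactness of direct products of quasi-coherent sheaves}, Doc. Math. \textbf{24} (2019), 2037--2056.

\bibitem{kandadual} R.~Kanda, \emph{Module-theoretic approach to dualizable Grothendieck categories}, arXiv:2405.16468.

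\bibitem{krause} H.~Krause, \emph{Deriving Auslander's formula}, Doc. Math. \textbf{20} (2015), 669--688.

\bibitem{lrs} W.~Lowen, J.~Ramos Gonz\'alez and B.~Shoikhet, \emph{On the tensor product of linear sites and Grothendieck categories}, Int. Math. Res. Not. IMRN (2018), no.~21, 6698--6736.

\bibitem{mpsv} L.~Martini, C.~E. Parra, M.~Saor\'in and S.~Virili, \emph{Locally finitely presented Grothendieck categories with a flat generator}, arXiv:2508.00670.

\bibitem{gabrielpopescu} N.~Popesco and P.~Gabriel, \emph{Caract\'erisation des cat\'egories ab\'eliennes avec g\'en\'erateurs et limites inductives exactes}, C. R. Acad. Sci. Paris \textbf{258} (1964), 4188--4190.

\bibitem{positselskirosicky} L.~Positselski and J.~Rosick\'y, \emph{Covers, envelopes, and cotorsion theories in locally presentable abelian categories and contramodule categories}, J. Algebra \textbf{483} (2017), 83--128.

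\bibitem{ramos} J.~Ramos Gonz\'alez, \emph{Grothendieck categories as a bilocalization of linear sites}, arXiv:1707.07453.

\bibitem{roos} J.-E. Roos, \emph{Derived functors of inverse limits revisited}, J. London Math. Soc. (2) \textbf{73} (2006), 65--83.

\bibitem{saorinstovicek} M.~Saor\'in and J.~\v{S}\v{t}ov\'i\v{c}ek, \emph{$t$-Structures with Grothendieck hearts via functor categories}, arXiv:2003.01401.

\bibitem{sorgenfrey} R.~H. Sorgenfrey, \emph{On the topological product of paracompact spaces}, Bull. Amer. Math. Soc. \textbf{53} (1947), 631--632.

\bibitem{stefanich} G.~Stefanich, \emph{Classification of fully dualizable linear categories}, arXiv:2307.16337.

\bibitem{vdb} M.~Van den Bergh, \emph{Blowing up of non-commutative smooth surfaces}, Mem. Amer. Math. Soc. \textbf{154} (2001), no.~734.

\bibitem{wraith} G.~Wraith, \emph{Artin glueing}, J. Pure Appl. Algebra \textbf{4} (1974), 345--348.

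\end{thebibliography}

\end{document}
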